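\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\bE}{\boldsymbol E}
\newcommand{\bF}{\boldsymbol F}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\bK}{\boldsymbol K}
\newcommand{\bL}{\boldsymbol L}
\newcommand{\bM}{\boldsymbol M}
\newcommand{\bN}{\boldsymbol N}
\newcommand{\bP}{\boldsymbol P}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\bT}{\boldsymbol T}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bY}{\boldsymbol Y}
\newcommand{\dd}{\partial}
\newcommand{\xra}{\xrightarrow}
\newcommand{\GP}{\mathcal{GP}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\CC}{C}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\newcommand{\Tate}{\widehat{\Ext}{}}

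\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Complete resolutions of complexes by pullback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Veliche's theorem that every semiprojective
resolution of a complex, over any associative ring, detects its Gorenstein
projective dimension. A surjective complete resolution is moved from one
semiprojective resolution to another by a pullback. This makes both
Schanuel's lemma for complexes and the closure properties of Gorenstein
projective modules unnecessary. We go on to deduce the formula for the
dimension in terms of Ext, its behavior in exact sequences, and the long exact
sequence of relative, absolute and Tate cohomology.
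\end{abstract}

\maketitle

\section*{Introduction}

We simplify the proof of the basic theorem on Gorenstein projective dimension
of unbounded complexes.

Gorenstein dimension goes back to Auslander and Bridger \cite{ab}, who worked
with finite modules over noetherian rings. Enochs and Jenda \cite{ej} removed
the finiteness hypotheses from the definition, and Holm \cite{hh} developed
the resulting theory over arbitrary rings. Avramov and Martinsky's%
\footnote{That is, Avramov and Martsinkovsky, \cite{am}.}
treatment of Tate cohomology is built on complete resolutions of modules.
Veliche \cite{v} combined these with the resolutions of unbounded complexes of
Avramov and Foxby \cite{af} to define $\Gpd_R\bM$ for every complex $\bM$. A
textbook account of the subject is \cite{cfh}.

By definition, $\Gpd_R\bM\le g$ when \emph{some} semiprojective resolution
$\bP$ of $\bM$ receives a morphism from a totally acyclic complex that is
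bijective in degrees $\ge g$. The main theorem of \cite{v}, on which the later
results of that paper rest, is \cite[(3.4)]{v}. It says that \emph{every}
semiprojective resolution then receives such a morphism, even a surjective
one, and that the condition can be read off from $\HH(\bM)$ and the module
$\CC_g(\bP)=\Coker\dd_{g+1}$.

The original proof passes from $\bP$ to another resolution $\bP'$ by comparing
cokernels. A Schanuel lemma for complexes \cite[(1.3.6)]{v} shows that
$\CC_g(\bP)$ and $\CC_g(\bP')$ agree up to projective summands. These are
removed by Holm's theorem \cite[(2.5)]{hh}, whose proof uses a horseshoe lemma
for coresolutions and Eilenberg's swindle. A complete resolution over $\bP'$
is built afterwards. The later versions known to us, such as those for
cotorsion pairs in \cite[\S3]{hlwyd} and for Gorenstein flat dimension in
\cite[\S3]{i}, also compare cokernels and invoke a closure theorem for
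modules.

The purpose of this paper is to show that the comparison can be omitted. We
build a surjective complete resolution $\bT\to\bP$ first, choose a homotopy
equivalence $\bP'\to\bP$, and take
\[
\bT'=\bT\times_{\bP}\bP'\longrightarrow\bP'.
\]
A pullback does not change the kernel, so the bound $g$ is kept, and one short
exact sequence shows that $\bT'$ is totally acyclic. The whole proof consists
of Lemmas \ref{lifting} and \ref{pullback} and the argument for Theorem
\ref{main}. It quotes no result on Gorenstein projective modules and imposes
no condition on the ring or the complex.

In \ref{ext} and \ref{ses} we deduce the two companion theorems
\cite[(3.8), (3.9)]{v}. The first comes from cancelling the top term of the
kernel of $\bT\to\bP$. The second comes from a mapping cone, so the horseshoe
lemma \cite[(1.3.8)]{v} is not needed either. In the last section we obtain
the long exact sequence \cite[(6.6)]{v} without the constructions of
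\cite[\S5]{v}.

The theorems are not new, and neither are several of the devices used. Lemma
\ref{lifting} is a form of the extension argument of Cornick and Kropholler
\cite[(2.4)]{ck}; see also \cite[(2.1.3)]{v}. The splice in Theorem \ref{main}
is that of \cite[(2.3.4)]{v}, and surjectivity is arranged as in
\cite[(3.7)]{am}. Closest in spirit to our approach are the papers of
J{\o}rgensen \cite{j} and of Iyengar and Krause \cite{ik}, who view complete
resolutions as triangles in the homotopy category of projective modules, over
rings with a dualizing complex. Lemma \ref{pullback} reflects the familiar
principle that weak equivalences are stable under pullback along fibrations.
Our contribution is to use it in place of the theory of Gorenstein projective
modules.

\section{Complexes}

In this section we fix notation. Throughout, $R$ is an associative ring and
modules are left $R$-modules.

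\begin{chunk}
Differentials have degree $-1$. For a complex $\bX$ we write
$\CC_n(\bX)=\Coker\dd_{n+1}$ and $\HH^n(\bX)=\HH_{-n}(\bX)$. The terms of
degree less than $n$ form a subcomplex $\bX_{<n}$, with quotient
$\bX_{\ge n}$. We call $\bX$ \emph{bounded above} if $X_i=0$ for $i\gg0$. The
shift $\Sigma\bX$ has $X_{i-1}$ in degree $i$ and differential $-\dd$.

The complex $\Hom_R(\bX,\bY)$ has $\prod_i\Hom_R(X_i,Y_{i+n})$ in degree $n$.
Its cycles of degree $0$ are the morphisms $\bX\to\bY$, and its boundaries of
degree $0$ are the null-homotopic morphisms.
\end{chunk}

\begin{chunk}\label{semi}
A complex $\bP$ of projective modules is \emph{semiprojective} if
$\Hom_R(\bP,-)$ preserves quasiisomorphisms. A \emph{semiprojective
resolution} of $\bM$ is a quasiisomorphism $\bP\to\bM$ from such a complex.
Every complex has one, and projective resolutions of modules are examples; see
\cite[\S1]{af}. One sets $\Ext^n_R(\bM,\bN)=\HH^n\Hom_R(\bP,\bN)$.

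By the definition, a morphism of complexes lifts to their semiprojective
resolutions, uniquely in the homotopy category. Thus any two semiprojective
resolutions of $\bM$ are homotopy equivalent. We write $\Omega_n(\bM)$ for
$\CC_n(\bP)$, where $\bP$ is an arbitrarily chosen one.
\end{chunk}

\section{Totally acyclic complexes}

In this section we prove the two lemmas needed for the main theorem.

\begin{chunk}
An exact complex $\bT$ of projective modules is \emph{totally acyclic} if
$\Hom_R(\bT,Q)$ is exact for all projective modules $Q$. The modules
isomorphic to some $\CC_n(\bT)$, with $\bT$ totally acyclic, are called
\emph{Gorenstein projective}. By shifting, one may prescribe $n$.

Let $g$ be an integer. We call a morphism $\tau\colon\bT\to\bP$
\emph{$g$-complete} if $\bT$ is totally acyclic and $\tau_i$ is bijective for
all $i\ge g$.
\end{chunk}

\begin{lemma}\label{lifting}
Let $\bT$ be totally acyclic and let $\bL$ be a bounded above complex of
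projective modules. The complex $\Hom_R(\bT,\bL)$ is then exact.

If $\rho\colon\bX\to\bY$ is a surjective morphism with kernel $\bL$, then
every morphism $\bT\to\bY$ lifts through $\rho$, and homotopic morphisms have
homotopic liftings.
\end{lemma}

\begin{proof}
As $\bL$ may be shifted, for the first claim it suffices to write a given
morphism $\alpha\colon\bT\to\bL$ in the form
$\alpha_i=\dd\sigma_i+\sigma_{i-1}\dd$, with $\sigma_i\colon T_i\to L_{i+1}$.
Take $\sigma_i=0$ for $i\gg0$. If the equation holds in degree $i+1$, then
\[
(\alpha_i-\dd\sigma_i)\dd=\dd(\alpha_{i+1}-\sigma_i\dd)=\dd\dd\sigma_{i+1}=0,
\]
so the exactness of $\Hom_R(\bT,L_i)$ supplies $\sigma_{i-1}$.

Since each $T_i$ is projective, $\Hom_R(\bT,\rho)$ is surjective. Its kernel
is exact, so it is surjective on cycles and bijective on homology. This gives
the second claim.
\end{proof}

\begin{lemma}\label{pullback}
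Let $\varphi\colon\bP'\to\bP$ be a homotopy equivalence of complexes of
projective modules. If $\tau\colon\bT\to\bP$ is surjective and $g$-complete,
then so is the projection
\[
\tau'\colon\bT'=\{(t,p')\in\bT\oplus\bP'\mid\tau(t)=\varphi(p')\}
\longrightarrow\bP'.
\]
\end{lemma}

\begin{proof}
The map $\tau'$ is surjective and $\Ker\tau'\cong\Ker\tau$, so $\tau'_i$ is
bijective for $i\ge g$. With $\psi=(\tau,-\varphi)$ we have an exact sequence
\[
0\to\bT'\to\bT\oplus\bP'\xra{\psi}\bP\to0 .
\]
It splits in each degree. Hence each $T'_i$ is projective, and the sequence
stays exact under $\Hom_R(-,Q)$. Let $Q$ be projective. The complexes $\bT$
and $\Hom_R(\bT,Q)$ are exact and $\varphi$ is a homotopy equivalence, so
$\psi$ and $\Hom_R(\psi,Q)$ are quasiisomorphisms. Therefore $\bT'$ and
$\Hom_R(\bT',Q)$ are exact.
\end{proof}

\section{Gorenstein projective dimension}

In this section we first prove the main theorem, and then deduce its two
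companions. Let $\bM$ be any complex of $R$-modules.

\begin{definition}[{\cite[(2.2.1), (3.1)]{v}}]
A \emph{complete resolution} $\bT\xra{\tau}\bP\to\bM$ consists of a
semiprojective resolution and a morphism $\tau$ that is $g$-complete for some
$g$. It is \emph{surjective} if $\tau$ is. The \emph{Gorenstein projective
dimension} $\Gpd_R\bM$ is the infimum of the integers $g$ that occur in
complete resolutions of $\bM$.
\end{definition}

\begin{theorem}[{\cite[(3.4)]{v}}]\label{main}
Given $g\in\BZ$, each of the conditions below implies all the others.
\begin{enumerate}
\item[\rm(i)] $\Gpd_R\bM\le g$.
\item[\rm(ii)] $\HH_i(\bM)=0$ for $i>g$, and $\CC_g(\bP)$ is Gorenstein
projective for some semiprojective resolution $\bP\to\bM$.
\item[\rm(ii$'$)] $\HH_i(\bM)=0$ for $i>g$, and $\CC_g(\bP')$ is Gorenstein
projective for all semiprojective resolutions $\bP'\to\bM$.
\item[\rm(iii)] $\HH_i(\bM)=0$ for $i>g$, and $\Omega_g(\bM)$ is Gorenstein
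projective.
\item[\rm(iv)] Each semiprojective resolution $\bP'\to\bM$ extends to a
surjective complete resolution $\bT'\xra{\tau'}\bP'\to\bM$ in which $\tau'_i$
is the identity for $i\ge g$.
\end{enumerate}
\end{theorem}

\begin{proof}
A $g$-complete morphism $\bT\to\bP$ gives $\CC_g(\bP)\cong\CC_g(\bT)$ and
$\HH_i(\bP)=0$ for $i>g$. So the definitions yield
(iv)$\implies$(i)$\implies$(ii) and
(iv)$\implies$(ii$'$)$\implies$(iii)$\implies$(ii).

(ii)$\implies$(iv). Set $G=\CC_g(\bP)$ and choose a totally acyclic complex
$\bS$ with $\CC_g(\bS)\cong G$. We have exact sequences
\[
\cdots\to P_{g+1}\to P_g\to G\to0
\qquad\text{and}\qquad
0\to G\to S_{g-1}\to S_{g-2}\to\cdots .
\]
Let $Q$ be projective. Since $\Hom_R(\bS,Q)$ is exact, the second sequence
stays exact under $\Hom_R(-,Q)$, and the resolution $\bS_{\ge g}$ of $G$ gives
$\Ext^{>0}_R(G,Q)=0$. Hence the first sequence stays exact too. Splicing the
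two at $G$ thus produces a totally acyclic complex $\bT$ with
$\bT_{\ge g}=\bP_{\ge g}$.

The surjection $\bP\to\bP_{\ge g}$ has kernel $\bP_{<g}$. By Lemma
\ref{lifting}, the map $\bT\to\bT_{\ge g}=\bP_{\ge g}$ lifts to a morphism
$\tau\colon\bT\to\bP$, which is $g$-complete.

For each $i<g$, add to $\bT$ the complex $0\to P_i\xra{\id}P_i\to0$, placed in
degrees $i$ and $i-1$, and map it to $\bP$ by $\id$ and $\dd_i$. The sum of
the added complexes is contractible and lies in degrees less than $g$. So
$\tau$ remains $g$-complete and becomes surjective.

Finally, pull $\tau$ back along a homotopy equivalence $\bP'\to\bP$. By Lemma
\ref{pullback} the resulting map $\tau'\colon\bT'\to\bP'$ is surjective and
$g$-complete. Identifying $T'_i$ with $P'_i$ through $\tau'_i$ for $i\ge g$,
we obtain (iv).
\end{proof}

The kernel of a surjective complete resolution also controls Ext.

\begin{theorem}[{\cite[(3.8)]{v}}]\label{ext}
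When $\Gpd_R\bM<\infty$, it equals each of the numbers
\begin{align*}
h&=\sup\{n\mid\Ext_R^n(\bM,Q)\ne0\text{ for some projective module }Q\},\\
h'&=\sup\left\{n\ \left|\ \begin{gathered}
\Ext_R^{n-\inf\HH(\bN)}(\bM,\bN)\ne0\text{ for some complex }\bN\\
\text{with }\pd_R\bN<\infty\text{ and }\inf\HH(\bN)>-\infty
\end{gathered}\right.\right\}.
\end{align*}
\end{theorem}

\begin{proof}
Set $g=\Gpd_R\bM$. If $g=-\infty$, then $\bM$ is exact and $h=h'=-\infty$.
Assume $g\in\BZ$. As $h\le h'$, it suffices to prove $h'\le g\le h$.

By Theorem \ref{main}, choose a surjective complete resolution
$\bT\xra{\tau}\bP\to\bM$ such that $\bL=\Ker\tau$ vanishes in degrees $\ge g$.
The sequence $0\to\bL\to\bT\to\bP\to0$ splits in each degree. For a bounded
complex $\bF$ of projective modules, Lemma \ref{lifting} therefore gives
\begin{equation}\tag{$*$}
\Ext_R^n(\bM,\bF)\cong\HH^{n-1}\Hom_R(\bL,\bF)\qquad\text{for all }n\in\BZ.
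\end{equation}

Let $\bN$ be a non-exact complex as in the definition of $h'$, and set
$t=\inf\HH(\bN)$. It is quasiisomorphic to a bounded complex $\bF$ of
projective modules with $F_i=0$ for $i<t$; see \cite[\S1 and (2.4.P)]{af}. For
$n>g-t$ all the groups $\Hom_R(L_i,F_{i-n+1})$ are zero, so $(*)$ yields
$\Ext_R^n(\bM,\bN)=0$. Thus $h'\le g$.

Now take the projective module $Q=L_{g-1}$ and suppose $\Ext_R^g(\bM,Q)=0$.
Since $L_g=0$, the identity of $Q$ is a cocycle in $\Hom_R(\bL,Q)$. By $(*)$
it is a coboundary, that is, $\dd\colon L_{g-1}\to L_{g-2}$ is split
injective. The subcomplex $\bE=(0\to Q\to\dd Q\to0)$ is then contractible, and
in each degree it is a direct summand of $\bL$, hence of $\bT$. It follows
that $\bT/\bE$ is totally acyclic. The surjection $\bT/\bE\to\bP$ has kernel
$\bL/\bE$, so it is $(g-1)$-complete. This contradicts the definition of $g$,
and proves $g\le h$.
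\end{proof}

\begin{theorem}[{\cite[(3.9)]{v}}]\label{ses}
Let $g$, $g'$, $g''$ be the Gorenstein projective dimensions of the terms of
an exact sequence of complexes $0\to\bM\to\bM'\to\bM''\to0$.
\begin{enumerate}
\item[\rm(1)] If two of these numbers are less than $\infty$, then all three
are.
\item[\rm(2)] One has $g'\le\max(g,g'')$, and strict inequality forces
$g''=g+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). Let $\alpha\colon\bP\to\bP'$ be a morphism of semiprojective complexes,
and let $a\ge\Gpd_R\bP$ and $b\ge\Gpd_R\bP'$ be integers. Theorem \ref{main}
provides surjective morphisms $\tau\colon\bT\to\bP$ and
$\tau'\colon\bT'\to\bP'$ that are $a$-complete and $b$-complete, respectively.
By Lemma \ref{lifting} there is a morphism $\beta\colon\bT\to\bT'$ with
$\tau'\beta=\alpha\tau$. The complex $\Cone(\beta)$ is totally acyclic and
$\Cone(\alpha)$ is semiprojective. The morphism between them with components
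$\tau'_i\oplus\tau_{i-1}$ shows
\begin{equation}\tag{$**$}
\Gpd_R\Cone(\alpha)\le\max(a+1,b).
\end{equation}
In the derived category, each of $\bM$, $\bM'$, $\bM''$ is the cone of a
morphism between shifts of the other two, and that morphism is represented on
semiprojective resolutions. The condition $\Gpd_R<\infty$ is invariant under
shifts and quasiisomorphisms, so (1) follows from $(**)$.

(2). If one of the numbers is $\infty$, then so is another, by (1), and the
assertion is immediate, with $\infty+1=\infty$. Otherwise, we apply Theorem
\ref{ext} to the exact sequences
\[
\Ext_R^{n}(\bM'',Q)\to\Ext_R^{n}(\bM',Q)\to\Ext_R^{n}(\bM,Q)
\to\Ext_R^{n+1}(\bM'',Q)\to\cdots
\]
with $Q$ projective. They give $g'\le m$, where $m=\max(g,g'')$. If $g'<m$,
then they give $\Ext_R^m(\bM,Q)=0$ for all $Q$, so $g<m=g''$. Moreover,
$\Ext_R^{m-1}(\bM,Q)$ then maps onto $\Ext_R^m(\bM'',Q)$, which is non-zero
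for some $Q$. Hence $g=m-1$.
\end{proof}

\begin{remark}
For a module $M$ and $g\ge0$, the inequality $\Gpd_RM\le g$ has the meaning
given to it in \cite{ej}: there is an exact sequence
$0\to G_g\to\cdots\to G_0\to M\to0$ with each $G_i$ Gorenstein projective.
Indeed, if $\Gpd_RM\le g$, then (ii$'$) of Theorem \ref{main} produces such a
sequence from a projective resolution. Conversely, (ii) gives
$\Gpd_RG_i\le0$, and induction using $(**)$ yields $\Gpd_RM\le g$.
\end{remark}

\section{Relative and Tate cohomology for modules}

In this section $M$ and $N$ are modules, and $\Gpd_RM=g<\infty$. We read off
the long exact sequence from a single surjective complete resolution. The
truncation used is that of \cite[(7.1)]{am}, and the description of the
connecting map follows the proof of \cite[(6.6)]{v}.

\begin{chunk}\label{tate}
For a complete resolution $\bT\xra{\tau}\bP\to M$, the \emph{Tate cohomology}
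groups are $\Tate_R^n(M,N)=\HH^n\Hom_R(\bT,N)$, and $\tau$ induces maps
\[
\widehat\varepsilon^{\,n}\colon\Ext_R^n(M,N)\to\Tate_R^n(M,N).
\]
Adding a contractible complex, as in the proof of Theorem \ref{main}, we may
take $\tau$ surjective. If $\bT'\xra{\tau'}\bP'\to M'$ is a second surjective
complete resolution, then a homomorphism $\mu\colon M\to M'$ lifts to
$\overline\mu\colon\bP\to\bP'$. Lemma \ref{lifting} gives
$\widehat\mu\colon\bT\to\bT'$ with $\tau'\widehat\mu=\overline\mu\tau$. Both
liftings are unique up to homotopy, so the groups and maps above are
functorial and independent of the choices.
\end{chunk}

\begin{chunk}
A resolution $\bG\to M$ by Gorenstein projective modules is \emph{proper} if
the augmented complex stays exact under $\Hom_R(E,-)$ for all Gorenstein
projective modules $E$. The \emph{relative cohomology} groups are then
$\Ext_{\GP}^n(M,N)=\HH^n\Hom_R(\bG,N)$. Any morphism $\gamma\colon\bP\to\bG$
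over $M$, from a projective resolution, induces maps
\[
\varepsilon^n\colon\Ext_{\GP}^n(M,N)\to\Ext_R^n(M,N).
\]
By the usual comparison theorem, these groups and maps are functorial and
independent of the choices; see \cite[(2.4)]{h}.
\end{chunk}

\begin{theorem}[{\cite[(6.6)]{v}}]
The module $M$ has a proper resolution, and there is an exact sequence,
natural in $M$ and $N$:
\begin{multline*}
0\to\Ext_{\GP}^1(M,N)\xra{\varepsilon^1}\Ext_R^1(M,N)\to\cdots
\to\Ext_{\GP}^n(M,N)\xra{\varepsilon^n}\Ext_R^n(M,N)\\
\xra{\widehat\varepsilon^{\,n}}\Tate_R^n(M,N)\to\Ext_{\GP}^{n+1}(M,N)
\to\cdots\to\Tate_R^g(M,N)\to0 .
\end{multline*}
\end{theorem}

\begin{proof}
We may assume $M\ne0$, so that $g\ge0$. Let $\bP\to M$ be a projective
resolution. By Theorem \ref{main}, choose a surjective $g$-complete morphism
$\tau\colon\bT\to\bP$. Restricting $\tau$ to the exact subcomplex
\[
\bT^\flat=\quad\cdots\to T_1\to T_0\to\CC_0(\bT)\to0,
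\]
where $\CC_0(\bT)$ is identified with $\dd T_0$, we get a degreewise split
exact sequence
\begin{equation}\tag{$\dagger$}
0\to\bK\to\bT^\flat\xra{\tau}\bP\to0 .
\end{equation}
Set $\bG=\Sigma\bK$. The module $G_0=\CC_0(\bT)$ is Gorenstein projective,
$G_1,\dots,G_g$ are projective, and all other terms are zero.

Let $s$ be a degreewise section of $\tau$. The map $\gamma=\dd s-s\dd$ is a
morphism $\bP\to\bG$, and it induces the connecting homomorphism of
$(\dagger)$. As $\bT^\flat$ is exact, $\gamma$ is a quasiisomorphism. Thus
$\bG$ is a resolution of $M$, with augmentation $\CC_0(\bT)\to\CC_0(\bP)=M$
induced by $\tau$, and $\gamma$ lies over $M$.

Each kernel $Z$ in this augmented resolution of $M$, in degree $\ge0$, has a
finite projective resolution, formed by the terms to its left. A Gorenstein
projective module $E$ satisfies $\Ext_R^{>0}(E,Q)=0$ for projective $Q$, so
dimension shifting gives $\Ext_R^1(E,Z)=0$. Hence $\bG$ is proper.

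Apply $\Hom_R(-,N)$ to $(\dagger)$ and take cohomology. We have
\[
\HH^{n}\Hom_R(\bK,N)=\Ext_{\GP}^{n+1}(M,N),
\]
which vanishes for $n\ge g$. The group $\HH^n\Hom_R(\bT^\flat,N)$ equals
$\Tate_R^n(M,N)$ for $n\ge1$, where $\tau$ induces
$\widehat\varepsilon^{\,n}$, and it is zero for $n=0$ by left exactness. A
cocycle $a\colon K_{n-1}\to N$ extends to $T^\flat_{n-1}$ as $a(\id-s\tau)$,
so the connecting homomorphism sends its class to that of
\[
\pm\,a(\id-s\tau)\dd s=\pm\,a(\dd s-s\dd)=\pm\,a\gamma_n .
\]
The connecting homomorphism is therefore $\varepsilon^n$, up to a sign
depending only on $n$. This gives the exact sequence in the statement.

Naturality in $N$ is clear. For $\mu\colon M\to M'$, the liftings
$\overline\mu$ and $\widehat\mu$ from \ref{tate} induce a morphism between the
sequences $(\dagger)$. The resulting morphism $\bG\to\bG'$ lies over $\mu$,
which gives naturality in $M$.
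\end{proof}

\end{document}
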